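\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}

\title[Vortex loops at singular points]{Vortex loops at the singular points of a 3D viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
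It is proved that a solution of the 3D Navier-Stokes equations, with or without a smooth force, can become singular only if its vortex lines close up. Arbitrarily near a singular point, in the region where the vorticity is arbitrarily large, there is either a vortex line that almost closes or a closed curve that is everywhere almost tangent to the vorticity. No bound on the rate of blow-up is assumed. The proof rests on an a priori bound for the flux of intense vorticity, a rigidity theorem for the zeros of the vorticity of blow-up limits, and an isoperimetric closing argument.
\end{abstract}

\maketitle

\section{Introduction}

We study the Navier-Stokes equations in three dimensions, with unit viscosity and a smooth force,
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+f,\qquad \Div u=0.
\end{equation}
The vorticity $\xi=\curl u$ solves
\begin{equation}\label{vort}
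\partial_t\xi+(u\cdot\nabla)\xi=\Delta\xi+(\xi\cdot\nabla)u+\curl f.
\end{equation}
Busnello, Flandoli and Romito \cite{BFR} represent $\xi$ as an average over random Lagrangian paths. When $f=0$ their formula reads
\begin{equation}\label{rep}
\xi(t,x)=\E[U^{x,t}_t\xi_0(X^{x,t}_t)],
\end{equation}
where $X^{x,t}$ is a backward diffusion driven by $u$, and the matrix $U^{x,t}$ records the deformation met along it. In two dimensions there is no such matrix and the formula gives global regularity (Busnello \cite{Bus}). In three dimensions it gives a local solution, and it leaves open the question that motivates it: what must the deformation do to the vorticity in order to produce a singularity?

We prove that it must bend the vortex lines into loops. Informally, the result is the following.

\smallskip
\noindent\textsl{Fix $\eta>0$ and $M>0$. In every neighbourhood of a singular point there is a time at which the region $\{|\xi|>M\}$ contains either an arc of a vortex line whose endpoints are closer than $\eta$ times its length, or a closed curve whose unit tangent is everywhere within $\eta$ of $\xi/|\xi|$.}
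\smallskip

Thus the vortex lines may be stretched at any rate, they may spiral through arbitrarily many full turns, and their directions may cover the whole sphere. As long as they do not close up in this sense, the solution stays regular.

The theorem applies to singularities that are known to exist. Blow-up with a smooth force has been established by OpenAI \cite{OAI}; see Lei and Ren \cite{LeRe} for a simplified proof. An unforced example, announced by Alp\"oge and Buckmaster, is also reported in \cite{LeRe}. None of these constructions is used below.
\smallskip

The paper is organised as follows. Section \ref{smain} contains the statements and reduces the main theorem to three results, which occupy the remaining sections:
\begin{enumerate}
\item[\textit{(i)}] a bound on the flux of intense vorticity, which in the absence of loops allows us to take a non-trivial blow-up limit (Section \ref{sflux});
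\item[\textit{(ii)}] a rigidity theorem, stating that the final vorticity of this limit cannot vanish on a surface (Section \ref{szero});
\item[\textit{(iii)}] the construction of a closed curve from such a limit (Section \ref{sclose}).
\end{enumerate}
\smallskip

The study of geometric conditions for regularity goes back to Constantin and Fefferman \cite{CoFe}, who proved regularity when the direction of intense vorticity is Lipschitz in space. Beir\~ao da Veiga and Berselli \cite{BeBe} lowered the requirement to H\"older continuity with exponent $\frac12$. Uniform continuity was shown to suffice under a Type I bound by Giga and Miura \cite{GiMi}; see also Barker and Prange \cite{BaPr}. For the Euler equations, conditions along a single vortex line appear in Deng, Hou and Yu \cite{DHY}.

The closest work is that of Lei, Ren and Tian \cite{LRT}, who prove regularity when the intense vorticity stays in a fixed double cone. We owe to them the idea of controlling the vorticity flux from a shell of regular points, and of deducing Type I bounds from it. They also suggest, on heuristic grounds, that a singularity may require the twisting and folding of vortex tubes familiar from dynamo theory. Our theorem gives a precise form of this suggestion. Their proof uses the component of $\xi$ along the axis of the cone, which produces a scalar subsolution. Here there is no preferred direction, so both the flux bound and the exclusion of the blow-up limit need different arguments.

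Several other tools are borrowed. Bounds on the area of the level sets of the vorticity, averaged in time, are due to Constantin \cite{Con}. Our bound is uniform in time, and uses a subdivision argument in the style of Yomdin \cite{Yom}. The analysis of a blow-up limit at its final time follows Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Expansions in caloric polynomials are standard in the study of nodal sets, see Han and Lin \cite{HaLi}. Closed curves tangent to a field of cones were studied by Sullivan \cite{Sul}, and the sets $I^\pm$ of Section \ref{sclose} are modelled on the chronological future and past of Lorentzian geometry.

\subsection{The physical meaning of the result}

This subsection is heuristic and is not used in the proofs.

\subsubsection{Stretching and folding}

In the form given by Constantin and Iyer \cite{CoIy}, formula \eqref{rep} says that $\xi(t)$ is the average of the images of $\xi_0$ under random volume-preserving maps. Such a map can make a vortex tube thin and its vorticity large, but it does not change the flux of the tube. The flux through a small disc is the Reynolds number at the scale of the disc. To make it large with a limited supply of tubes, one has to pass the same tube through the disc many times. This is the stretch-twist-fold mechanism (see Arnold and Khesin \cite{ArKh}), and it creates almost closed vortex lines.

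\subsubsection{The pinching of a tube}

There remains the possibility that a finite amount of flux is squeezed through a single point, entering from some directions and leaving in others. Viscosity does not allow the vorticity to vanish on an open set, so the incoming and outgoing lines have to touch. If they touch where $\xi\ne0$, a slight deflection leads from an outgoing line to an incoming one and closes a loop. If they are separated by a surface on which $\xi=0$, viscosity cancels flux across that surface. The cancellation is faster near the singular point than far from it, and this is possible only if some vortex lines turn back.

\section{Main result on vortex loops}\label{smain}

\subsection{Definitions and known facts}\label{sdef}

For $z=(t,x)$ let $Q_r(z)=(t-r^2,t)\times B_r(x)$. The centre is omitted when it is the origin. We write $\Hm^k$ for Hausdorff measure, and $(\nabla v)_{ij}=\partial_jv_i$. The force is assumed to be bounded together with each of its spatial derivatives. We also assume $\Div f=0$, which can be arranged locally by changing the pressure.

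A \textsl{suitable weak solution} in $Q_R$ is a distributional solution of \eqref{NS} with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}(Q_R)$, such that
$$
\partial_t|u|^2+\Div\bigl((|u|^2+2p)u\bigr)-\Delta|u|^2+2|\nabla u|^2\le2f\cdot u.
$$
A point of $(-R^2,0]\times B_R$ is \textsl{regular} if $u$ is bounded on the intersection of $Q_R$ with a neighbourhood of the point, and \textsl{singular} otherwise. Set
\begin{align*}
A(r)&=\frac1r\esssup_{-r^2<t<0}\int_{B_r}|u|^2,&E(r)&=\frac1r\int_{Q_r}|\nabla u|^2,\\
F(r)&=\frac1{r^2}\int_{Q_r}|u|^3,&D(r)&=\frac1{r^2}\int_{Q_r}|p|^{3/2},
\end{align*}
and define $F(r,z)$ and $D(r,z)$ by translation. The solution is \textsl{of Type I} at the origin if $A+E+D$ stays bounded as $r\to0$.

We use the following known facts. For (R1)--(R4) see \cite{CKN,LaSe,Lin,Ser}, and \cite{Srr} for the higher derivatives. Statement (R5) is Theorem 4.1 of \cite{ESS}.
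\begin{enumerate}
\item[(R1)] There is $\ep_0>0$ with the following property. If $F(r,z)+D(r,z)+r^3\|f\|_\infty\le\ep_0$, then each $\nabla^ku$ is continuous on the closure of $Q_{r/4}(z)$, and $|\nabla^ku|\le C_kr^{-1-k}$ there. The constant depends only on $k$ and on upper bounds for $r^{3+j}\|\nabla^jf\|_\infty$, $j\le k+1$.
\item[(R2)] The singular set, including its points with $t=0$, is relatively closed and has zero one-dimensional parabolic Hausdorff measure.
\item[(R3)] If $r^3\|f\|_\infty\le1$ and $0<\theta<1$, then
$$
(A+E)(r/2)\le C\bigl(1+F(r)+D(r)\bigr),\qquad D(\theta r)\le C\theta D(r)+C\theta^{-2}F(r).
$$
\item[(R4)] A sequence of suitable weak solutions in $Q_R$, with $(A+E+D)(R)$ bounded and forces tending uniformly to zero, has a subsequence converging to an unforced suitable weak solution. In each $Q_r$, $r<R$, the velocities converge in $L^3$ and the pressures converge weakly in $L^{3/2}$.
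\item[(R5)] Let $v\in W^{2,1}_2(Q_r)$ be vector valued, with $|\partial_tv-\Delta v|\le C(|v|+|\nabla v|)$. If $|v(t,x)|\le C_m(|x|+|t|^{1/2})^m$ for all $m$, then $v(0,\cdot)=0$ in $B_r$.
\end{enumerate}
In the situation of (R1), equation \eqref{vort} shows that each $\partial_t\nabla^k\xi$ is bounded, and that it is continuous if $f=0$. By (R2), every interval of radii contains some $r_1<r_2$ such that all points $(0,x)$ with $r_1\le|x|\le r_2$ are regular. We call $\{r_1\le|x|\le r_2\}$ a \textsl{regular shell}.

Now let $v$ be a $C^1$ vector field on an open set $O$, and let $0<\eta<1$. Let $\gamma:[0,\ell]\to O\cap\{v\ne0\}$, $\ell>0$, be a piecewise $C^1$ curve parametrised by arc length. We call $\gamma$ a \textsl{vortex arc} if $\gamma'=v/|v|$. We call it an \textsl{$\eta$-line} if
$$
\Bigl|\gamma'(s)-\frac{v(\gamma(s))}{|v(\gamma(s))|}\Bigr|<\eta\qquad\text{for all }s,
$$
one-sided derivatives included. The field $v$ is \textsl{$\eta$-loopless} on $O$ if
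\begin{enumerate}
\item[(L1)] every vortex arc satisfies $|\gamma(\ell)-\gamma(0)|\ge\eta\ell$;
\item[(L2)] there is no closed $\eta$-line.
\end{enumerate}
This property is invariant under isometries, dilations and multiplication of $v$ by a non-zero constant. A violation of (L1) or (L2) persists under small $C^1$ perturbations of $v$ near the offending curve. Hence the property passes to local $C^1$ limits.

\subsection{Loops at a singular point}

In the next three statements, and in Sections \ref{sflux}--\ref{sclose}, $(u,p)$ is a suitable weak solution in $Q_4$ all of whose points with $t<0$ are regular. For $M>0$ we set
$$
\Omega_M(t)=\{x\in B_1:|\xi(t,x)|>M\}.
$$

\begin{theorem}\label{main}
Suppose that the origin is singular. Then for all $\eta,r\in(0,1)$ and $M>0$ there is $t\in(-r^2,0)$ such that $\Omega_M(t)\cap B_r$ contains at least one of the following:
\begin{enumerate}
\item[(a)] a vortex arc of $\xi(t)$, of some length $\ell$, whose endpoints are at distance less than $\eta\ell$;
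\item[(b)] a closed $\eta$-line of $\xi(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the conclusion fails. After a parabolic rescaling, which changes $M$ and $f$, the field $\xi(t)$ is $\eta$-loopless on $\Omega_M(t)$ for all $t\in(-1,0)$.

By Proposition \ref{tangent}, a sequence of rescalings of $u$ about the origin converges to an unforced solution $\ou$ on $(-\infty,0)\times\R^3$. Its vorticity $\oxi$ is $\eta$-loopless at negative times, and $\oxi(0,\cdot)$ is not identically zero on the set $G$ of points that are regular at time $0$. By Proposition \ref{nodal}, the set
$$
U=\{x\in G:\oxi(0,x)\ne0\}
$$
is connected. Proposition \ref{closing} then yields a closed $\eta$-line in $\Omega_M(t)$ for some $t\in(-1,0)$. This contradicts (L2).
\end{proof}

Near a regular point the region of intense vorticity is empty for large $M$, so the theorem characterises singular points. The next result is quantitative and involves only exact vortex lines. For a Borel set $V$, let $\Lambda_M(t,V)$ be the supremum of $\int_\gamma\mathbf 1_V\,ds$ over all vortex arcs $\gamma$ of $\xi(t)$ in $\Omega_M(t)$.

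\begin{theorem}\label{coil}
For each $M>0$ there is $K<\infty$, depending on the solution, such that
\begin{equation}\label{coilineq}
\int_V|\xi(t,x)|\,dx\le K\Lambda_M(t,V)+2M|V|
\end{equation}
for all $t\in(-1,0)$ and all Borel sets $V\subset B_{1/2}$. If the ratios $\Lambda_M(t,B_r(x))/r$ are bounded over these times and all balls $B_r(x)\subset B_{1/2}$, then the solution is of Type I at the origin.
\end{theorem}

The proof is in Section \ref{sflux}. The theorem says that, at a singularity which is not of Type I, single vortex lines pack lengths much larger than $r$ into balls of radius $r$.

\begin{corollary}\label{transversal}
Let $\delta\in(0,1)$ and $M>0$. Suppose that for each $t\in(-1,0)$ there is $\varphi_t\in C^1(B_1)$ with $|\nabla\varphi_t|\le1$ and
$$
|\xi(t)\cdot\nabla\varphi_t|\ge\delta|\xi(t)|\qquad\text{on }\Omega_M(t).
$$
Then the origin is regular.
\end{corollary}

\begin{proof}
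Take $\eta=\delta/2$. Along an $\eta$-line in $\Omega_M(t)$ the sign of $\xi\cdot\nabla\varphi_t$ is constant. Hence $\varphi_t$ is monotone along it, with derivative at least $\eta$ in absolute value. This gives (L1) and (L2).
\end{proof}

\begin{corollary}\label{cauchy}
Let $u$ be the strong solution on $[0,T)\times\R^3$, $T<\infty$, with initial velocity in $H^1$ and a smooth compactly supported force. Suppose that, for some $\eta$, $\rho$, $M$, the field $\xi(t)$ is $\eta$-loopless on $B_\rho(x)\cap\{|\xi(t)|>M\}$ for all $x$ and all $t\in(0,T)$. Then $u$ extends as a strong solution beyond $T$.
\end{corollary}

\begin{proof}
Replace the force by its Leray projection. Then $u\in L^3$ and $p\in L^{3/2}$ on $(0,T)\times\R^3$, so (R1) bounds $u$ for $t$ near $T$ and large $|x|$. Every point $(T,x)$ is regular by Theorem \ref{main}. Hence $u$ is bounded near time $T$, and can be continued.
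\end{proof}

\begin{remark}
The theorem of \cite{LRT} corresponds to $\varphi_t(x)=e\cdot x$ in Corollary \ref{transversal}. The hypotheses of \cite{CoFe,BeBe,GiMi} give, in small balls, $\varphi_t(x)=e(t)\cdot x$. Unlike these conditions, the hypothesis of the corollary is preserved, up to the constants, when the field is pushed forward by uniformly bi-Lipschitz, volume-preserving diffeomorphisms. The maps $x\mapsto\mathcal R(\log(|x|^2+\ep))x$, with $\mathcal R$ a smooth periodic curve of rotations and $\ep\to0$, are an example. They turn a straight line into a spiral with arbitrarily many turns.
\end{remark}

\begin{remark}
The results concern interior points. We do not know whether alternative (a) alone always holds at a singular point, nor whether (b) does. The assumption of regularity for $t<0$ can be removed by passing to an earliest singular point, as in Section 3 of \cite{LRT}.
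\end{remark}

\section{The flux of intense vorticity}\label{sflux}

In this section we prove Theorem \ref{coil} and construct the blow-up limit. Fix $M>0$ and a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,M^2]$, $\chi>0$ on $(M^2,\infty)$ and $\chi=1$ on $[4M^2,\infty)$. The \textsl{intense vorticity} is
$$
\zeta=\chi(|\xi|^2)\,\xi.
$$
Its non-constant trajectories in $B_1$ are the vortex lines in $\Omega_M(t)$. Its divergence measures the flux exchanged with the region of weak vorticity, where we have no geometric information.

\subsection{An a priori estimate for the divergence}

\begin{proposition}\label{leak}
There is a constant $C$ such that, for all $t\in(-1,0)$ and $r\in(0,1]$,
$$
\int_{B_r}|\Div\zeta(t,x)|\,dx\le Cr^{1/6}.
$$
\end{proposition}

\begin{proof}
Put $g=|\xi(t)|^2$. Since $\Div\xi=0$, we have $|\Div\zeta|\le2M|\nabla\chi(g)|$.

First we count the cubes on which (R1) is not available. Write $p=p_1+p_2$, where $p_1=\sum R_iR_j(\mathbf 1_{B_4}u_iu_j)$ and $R_i$ are the Riesz transforms. Since $u\in L^{10/3}(Q_4)$, we have $p_1\in L^{5/3}(Q_4)$. The function $p_2$ is harmonic in $B_4$, so $p_2\in L^{3/2}_tL^\infty_x(Q_3)$.

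Let $s_0$ be a small dyadic number, and consider the dyadic cubes $P$ of side $s\le s_0$ that meet $B_1$. Call $P$ \textsl{good} if the hypothesis of (R1) holds on $Q_{4s}(t,x_P)$, where $x_P$ is the centre of $P$, and \textsl{bad} otherwise. The contributions of $p_2$ and $f$ to that hypothesis are $O(s)$. So, if $s_0$ is small enough, a bad cube satisfies $\int_{Q_{4s}(t,x_P)}(|u|^3+|p_1|^{3/2})\ge cs^2$. By H\"older's inequality,
$$
\int_{Q_{4s}(t,x_P)}\bigl(|u|^{10/3}+|p_1|^{5/3}\bigr)\ge cs^{5/3}.
$$
These cylinders have bounded overlap. Hence there are at most $Cs^{-5/3}$ bad cubes of side $s$, uniformly in $t$.

Next, let $P$ be good, so that $|\nabla^{24}g|\le Cs^{-28}$ on $P$. Let $J\subset P$ be a segment of length at most $s^{7/6}$, parallel to an axis, and restrict $g$ to $J$. If $g'$ has at most $22$ zeros, then $\chi(g)$ has at most $23$ intervals of monotonicity, so its variation on $J$ is at most $23$. Otherwise, by Rolle's theorem, each of $g',\dots,g^{(23)}$ has a zero in $J$, and therefore
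$$
\int_J|g'|\le|J|^{24}\sup_J|g^{(24)}|\le C.
$$
In both cases the variation of $\chi(g)$ on $J$ is bounded by a constant. A segment of length $s$ is a union of $Cs^{-1/6}$ such pieces. By Fubini's theorem,
$$
\int_P|\nabla\chi(g)|\le Cs^{2-1/6}.
$$

Finally, let $s_1\le s_0$ be dyadic and comparable to $r$. Consider the maximal good cubes of side at most $s_1$ that meet $B_r$. They cover $B_r$ up to a null set, because the bad cubes of side $s$ have total volume $O(s^{4/3})$. Boundedly many of them have side $s_1$, and each of the others has a bad parent. Summing over dyadic $s$,
$$
\int_{B_r}|\nabla\chi(g)|\le C\sum_{s\le s_1}s^{-5/3}s^{2-1/6}\le Cr^{1/6}.
$$
\end{proof}

\subsection{A representation formula along vortex lines}

Fix $t\in(-1,0)$. Let $Y_s$ be the flow of a smooth compactly supported field that equals $\zeta(t)$ on $B_2$, and let $T(x)$ be the exit time of $Y_s(x)$ from $B_1$. For a bounded Borel function $\varphi\ge0$ define
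$$
w(x)=\int_0^{T(x)}(\varphi|\zeta|)(Y_s(x))\,ds.
$$
This is the integral of $\varphi$, with respect to arc length, along the forward vortex line from $x$ in $\Omega_M(t)$. It is zero if $\zeta(t,x)=0$.

\begin{lemma}\label{flux}
If $w$ is bounded, then for every $\psi\in C_c^\infty(B_1)$,
$$
\int\psi\varphi|\zeta|\,dx=\int w\,\Div(\psi\zeta)\,dx.
$$
The same holds with backward vortex lines if the sign of the right-hand side is changed.
\end{lemma}

\begin{proof}
For $x$ in the support of $\psi$ and small $h>0$,
$$
w(x)-w(Y_h(x))=\int_0^h(\varphi|\zeta|)(Y_s(x))\,ds.
$$
Multiply by $\psi$, integrate and change variables. With $\psi_s=(\psi\circ Y_{-s})\det\nabla Y_{-s}$, we obtain
$$
\int w(\psi-\psi_h)\,dx=\int_0^h\!\!\int\varphi|\zeta|\psi_s\,dx\,ds.
$$
Divide by $h$ and use $\partial_s\psi_s|_{s=0}=-\Div(\psi\zeta)$. For the last assertion replace $\zeta$ by $-\zeta$.
\end{proof}

Choose a regular shell with radii in $(\frac12,1)$. Fix $\psi\in C_c^\infty(B_1)$, with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$, whose gradient is supported in this shell. The vorticity is bounded on the shell for $t\in(-1,0)$. Hence Proposition \ref{leak} gives
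\begin{equation}\label{K}
K:=\sup_{-1<t<0}\int|\Div(\psi\zeta(t))|\,dx<\infty.
\end{equation}

The next lemma turns a bound on the vorticity into Type I bounds. Statements of this kind are known, see for instance \cite{LRT}.

\begin{lemma}\label{morrey}
Suppose that $\int_{B_r(x)}|\xi(t)|\le Lr$ for all $t\in(-R^2,0)$ and all balls $B_r(x)\subset B_R$. Then
\begin{equation}\label{umorrey}
\limsup_{r\to0}\ \sup_{-R^2<t<0}r^{-6/5}\int_{B_r}|u(t)|^{9/5}\le CL^{9/5}
\end{equation}
with an absolute constant $C$, and the solution is of Type I at the origin.
\end{lemma}

\begin{proof}
Let $\phi$ be a cut-off function supported in $B_{R/2}$ and equal to $1$ on $B_{R/4}$. The density $\mu=\phi|\xi(t)|$ has mass at most $CLr$ in every ball of radius $r$. Let $v=\curl(-\Delta)^{-1}(\phi\xi)$, so that $|v(x)|\le C\int|x-y|^{-2}\mu(y)\,dy$. The field $u-v$ is harmonic in $B_{R/4}$, and its $L^1$ norm there is bounded uniformly in $t$. So it is bounded on $B_{R/8}$ and does not contribute to \eqref{umorrey}.

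Let $\mu_1=\mathbf 1_{B_{2r}}\mu$. Summing over dyadic shells, we see that the potential of $\mu-\mu_1$ is at most $CL/r$ on $B_r$. In the same way, the potential of $\mu_1$ is at most $C(s\mathcal M\mu_1+L/s)$ for every $s>0$, where $\mathcal M$ is the maximal operator. Optimising in $s$, as in Hedberg \cite{Hed}, we bound it by $C(L\mathcal M\mu_1)^{1/2}$. By the weak $L^1$ inequality, this exceeds $\lambda$ on a set of measure at most $CL^2r\lambda^{-2}$. Integration of the distribution function over $B_r$ gives \eqref{umorrey}.

Now interpolate on $B_r$: we have $\|u\|_3^3\le\|u\|_{9/5}^{9/7}\|u\|_6^{12/7}$. By \eqref{umorrey} and the inequalities of Sobolev and H\"older,
$$
F(r)\le C_L\bigl(A(r)+E(r)\bigr)^{6/7}\qquad\text{for small }r.
$$
Put $H=A+E+D$. By (R3), for $\theta<\frac12$ and small $r$,
$$
H(\theta r)\le C\bigl(1+\theta D(r)+\theta^{-2}F(r)\bigr)\le C\theta H(r)+C_{L,\theta}\bigl(1+H(r)^{6/7}\bigr).
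$$
For small $\theta$, Young's inequality gives $H(\theta r)\le\frac12H(r)+C'_L$. Iteration shows that $H$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coil}]
We may assume that $\Lambda_M(t,V)<\infty$. Apply Lemma \ref{flux} with $\varphi=\mathbf 1_V$, for which $w\le\Lambda_M(t,V)$. By \eqref{K}, we get $\int_V|\zeta|\le K\Lambda_M(t,V)$. Since $|\xi|\le|\zeta|+2M$, inequality \eqref{coilineq} follows. The last assertion follows from Lemma \ref{morrey}.
\end{proof}

\subsection{The blow-up limit}

We need the stability of regular points (compare Rusin and \v Sver\'ak \cite{RuSv}).

\begin{lemma}\label{stable}
Let $u_n\to\ou$ as in (R4), with each spatial derivative of the forces bounded uniformly in $n$. Let $z$ be a regular point of $\ou$, possibly with $t=0$. Then, on a relative neighbourhood of $z$, each $\nabla^ku_n$ is bounded uniformly for large $n$, and $\nabla^k\curl u_n\to\nabla^k\curl\ou$ uniformly.
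\end{lemma}

\begin{proof}
For $z'$ near $z$ and $r\le r_0$ we have $\lim_nF_n(r,z')\le Cr^3$. Fix $\theta$ so small that the coefficient of $D(r)$ in the second inequality of (R3) is at most $\frac12$. Iterating that inequality, we see that $\limsup_nD_n(\theta^jr_0,z')\to0$ as $j\to\infty$, uniformly in $z'$. So (R1) applies to $u_n$, for large $n$, at a radius independent of $z'$. Take $z'=z$ if $t=0$, and $z'$ slightly later than $z$ otherwise. The convergence follows from \eqref{vort} and the Arzel\`a-Ascoli theorem.
\end{proof}

The same iteration shows that, for a single solution, (R1) applies near every regular point. For a sequence $\lambda_n\to0$ we write
\begin{gather*}
u_n(t,x)=\lambda_nu(\lambda_n^2t,\lambda_nx),\qquad p_n(t,x)=\lambda_n^2p(\lambda_n^2t,\lambda_nx),\\
\xi_n(t,x)=\lambda_n^2\xi(\lambda_n^2t,\lambda_nx).
\end{gather*}

\begin{proposition}\label{tangent}
Suppose that the origin is singular and that $\xi(t)$ is $\eta$-loopless on $\Omega_M(t)$ for all $t\in(-1,0)$. Then there is a sequence $\lambda_n\to0$, with $\lambda_{n+1}/\lambda_n\to0$, such that $u_n$ converges in every $Q_R$, in the sense of (R4), to an unforced solution $\ou$. The origin is singular for $\ou$. Moreover, with $\oxi=\curl\ou$,
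\begin{enumerate}
\item[(T1)] the quantity $(A+E+D)(r)$ for $\ou$ is bounded over $0<r<\infty$;
\item[(T2)] for each $t<0$, the field $\oxi(t)$ is $\eta$-loopless on the set of points that are regular at time $t$;
\item[(T3)] $\oxi(0,\cdot)$ is not identically zero on the set $G$ of points that are regular at time $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply (L1) between the first and the last visit of a vortex arc to the closure of a set $V$. This gives
\begin{equation}\label{diam}
\Lambda_M(t,V)\le\eta^{-1}\diam V.
\end{equation}
By Theorem \ref{coil} the solution is of Type I. Then (R4) and a diagonal argument give $\ou$ and (T1). By Lemma \ref{stable} the origin is singular for $\ou$. The field $\xi_n(t)$ is $\eta$-loopless on $B_{1/\lambda_n}\cap\{|\xi_n(t)|>\lambda_n^2M\}$, so the same lemma gives (T2).

Suppose that (T3) fails. Take a regular shell $\{r_1\le|x|\le r_2\}$ for $\ou$, and a non-negative $\vartheta\in C_c^\infty(B_{r_2})$ equal to $1$ on $B_{r_1}$. Put $\vartheta_n=\vartheta(\cdot/\lambda_n)$. By Proposition \ref{leak} and Lemma \ref{stable},
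$$
\limsup_{t\to0}\int|\Div(\vartheta_n\zeta(t))|\le C\lambda_n^{1/6}+\int|\nabla\vartheta||\xi_n(0)|\longrightarrow0\qquad(n\to\infty).
$$
Given $\ep>0$, fix $n$ such that the left-hand side is less than $\ep$. By Lemma \ref{flux} and \eqref{diam},
$$
\int_{B_r(x)}|\xi(t)|\le2\ep r/\eta+CMr^3
$$
for $t$ near $0$ and all $B_r(x)\subset B_{\lambda_nr_1}$. So the hypothesis of Lemma \ref{morrey} holds with $L=3\ep/\eta$ and some small $R$. Since $\ep$ is arbitrary, the left-hand side of \eqref{umorrey} is zero. Hence $\ou=0$, which is impossible because $\ou$ is singular.
\end{proof}

\section{The zeros of the vorticity of the blow-up limit}\label{szero}

This section concerns only the limit $\ou$, so we drop the bars. Thus $u$ is an unforced suitable weak solution in every $Q_R$, and it satisfies (T1)--(T3). Our aim is the following result.

\begin{proposition}\label{nodal}
The set $Z=\{x\in G:\xi(0,x)=0\}$ satisfies $\Hm^2(Z)=0$. Consequently $U=G\setminus Z$ is connected.
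\end{proposition}

For $t<0$, let $N(t)$ be the set of regular points $x$ at which $\xi(t,x)=0$ and $\nabla\xi(t,x)$ has rank one. We show first that $N(t)$ is a surface carrying a conserved flux, and then that this flux has nowhere to go, so that $N(t)$ is empty. On the other hand, a surface of zeros at time $0$ would produce points of $N(t)$ at slightly earlier times.

\subsection{The order of a zero}

\begin{lemma}\label{order}
Let $(t,x)$ be a regular point, with $t\le0$, and suppose that $\nabla^k\xi(t,x)=0$ for all $k<m$. Then, for small $y$ and small $s\le0$,
\begin{equation}\label{parorder}
|\nabla^k\xi(t+s,x+y)|\le C(|y|+|s|^{1/2})^{m-k},\qquad0\le k\le m.
\end{equation}
If this happens for every $m$, then $\xi(t,\cdot)$ vanishes at all points that are regular at time $t$.
\end{lemma}

\begin{proof}
Let $S_k(s,y)=\sum_{j\le k}|\nabla^j\xi(t+s,x+y)|$. The derivatives of $u$ are locally bounded, so \eqref{vort} gives, for $k<m$,
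$$
S_k(s,y)\le C|y|^{m-k}+C\int_s^0S_{k+2}(s',y)\,ds'.
$$
The functions $S_k$ with $k\ge m$ are bounded. Downward induction on $k$ gives \eqref{parorder}.

By (R5), the zeros of infinite order therefore form an open subset of the regular set at time $t$. They also form a closed subset. The regular set at time $t$ is connected, because its complement is closed and $\Hm^1$-null.
\end{proof}

\subsection{Zeros of rank one}

The next lemma says that a loopless field can reverse across a thin layer only by passing through zero.

\begin{lemma}\label{uturn}
There is $\kappa=\kappa(\eta)\in(0,\frac12)$ with the following property. Let $v$ be $\eta$-loopless on $B_\rho(x)$, let $a\ne0$, and let $n$ be a unit vector orthogonal to $a$. If
$$
|\nabla v-a\otimes n|\le\kappa|a|\ \text{ on }B_\rho(x),\qquad v(x)\cdot a=0,\qquad|v(x)|\le\kappa\rho|a|,
$$
then $v(x)=0$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\kappa\to0$. Rotate each of them so that $a=|a|e_1$ and $n=e_3$. Then replace $v$ by $v(x+\ell y)/|v(x)|$, where $\ell=|v(x)|/|a|$. The new field is $\eta$-loopless on $B_{1/\kappa}$, and its gradient is within $\kappa$ of $e_1\otimes e_3$. A subsequence converges locally in $C^1$ to a field
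$$
v_*(y)=(y_3,\beta_2,\beta_3),\qquad\beta_2^2+\beta_3^2=1,
$$
which is $\eta$-loopless on $\R^3$.

If $\beta_3\ne0$, consider the trajectory $(\frac12\beta_3s^2,\beta_2s,\beta_3s)$, $|s|\le S$. Its length is at least $|\beta_3|S^2$, and its endpoints are at distance $2S$. For large $S$ this contradicts (L1).

If $\beta_3=0$, we may assume that $v_*=(y_3,1,0)$. Put $\sigma=\eta/8$, $h=1/\sigma$ and $q=2h/\sigma$. Form a closed curve from four pieces:
\begin{enumerate}
\item[1.] the trajectory of $(y_3,1,\sigma)$ from $(0,0,-h)$ to $(0,q,h)$;
\item[2.] the segment from there to $(q/\sigma,0,h)$;
\item[3.] the trajectory of $(y_3,1,-\sigma)$ from there to $(q/\sigma,q,-h)$;
\item[4.] the segment from there to $(0,0,-h)$.
\end{enumerate}
On the first and third pieces the velocity differs from $v_*$ by $\sigma$, and $|v_*|\ge1$. The two segments have directions $(\pm1,-\sigma,0)$, and on them $v_*=h(\pm1,\sigma,0)$. For non-zero vectors we have
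\begin{equation}\label{unit}
\Bigl|\frac b{|b|}-\frac{b'}{|b'|}\Bigr|\le\frac{2|b-b'|}{|b|}.
\end{equation}
So the unit tangent is everywhere within $4\sigma<\eta$ of $v_*/|v_*|$. This contradicts (L2).
\end{proof}

\begin{lemma}\label{surface}
For $t<0$ the set $N=N(t)$ is a smooth embedded surface, possibly empty. For each local choice of a unit normal $n$, the field $a=\partial_n\xi$ is tangent to $N$ and has zero surface divergence.
\end{lemma}

\begin{proof}
Let $x_0\in N$, and write $\nabla\xi(t,x_0)=a_0\otimes n_0$ with $|n_0|=1$. Since $\Div\xi=0$, we have $a_0\cdot n_0=0$. The function $\xi\cdot a_0$ has non-zero spatial gradient near $(t,x_0)$. So its zero set there is a $C^1$ hypersurface $\Sigma$ of space-time, with smooth time slices. Choose $\rho$ such that $|\nabla\xi-a_0\otimes n_0|\le\kappa|a_0|$ on $B_{2\rho}(x_0)$ at all times near $t$. By (T2), Lemma \ref{uturn} applies at every point of $\Sigma$ sufficiently close to $(t,x_0)$. Hence, near $(t,x_0)$, the zero set of $\xi$ is exactly $\Sigma$. In particular $N$ is a surface, and $\nabla\xi=a\otimes n$ on it.

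Since $\xi$ vanishes on $\Sigma$, all its first derivatives in space and time are multiples of $a$ at points of $N$. By \eqref{vort}, the same is true of $\Delta\xi$.

Let $d$ be the signed distance to $N$, and extend $n$ as $\nabla d$. Locally $\xi(t)=d\,b$, where $b$ is smooth and $b=a$ on $N$. The equation $\Div\xi=0$ reads $b\cdot n=-d\Div b$. Since $\partial_nn=0$, it follows that on $N$
$$
a\cdot n=0,\qquad n\cdot\partial_nb=-\Div b.
$$
Also on $N$, we have $\Delta\xi=2\partial_nb+a\Delta d$. As $\Delta\xi$ is a multiple of $a$, we get $n\cdot\partial_nb=0$, and hence $\Div b=0$. The surface divergence of $a$ is $\Div b-n\cdot\partial_nb$, which is therefore zero.
\end{proof}

\begin{lemma}\label{empty}
Let $t<0$ be a time at which all points of $\R^3$ are regular. Then $N(t)$ is empty.
\end{lemma}

\begin{proof}
Suppose that $N=N(t)$ is not empty. Let $\tN$ be the double cover consisting of the pairs $(x,n)$, with $x\in N$ and $n$ a unit normal at $x$. By Lemma \ref{surface}, $a=\partial_n\xi$ is a vector field on $\tN$ whose local flow preserves area. It satisfies $|a|=|\nabla\xi|>0$.

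\textit{Step 1: $N$ has finite area in bounded sets.} The field $\xi(t)$ is not identically zero, so by Lemma \ref{order} all its zeros have finite order. At a zero of order $m$, some component $g$ of $\xi(t)$ has a non-zero Taylor polynomial of degree $m$. Choose a basis $v_1,v_2,v_3$ of vectors at which this polynomial does not vanish. In a small ball we have $\partial_{v_i}^mg\ne0$, so each line parallel to $v_i$ meets $N$ there at most $m$ times. By the area formula, $N$ has finite area in this ball. The zeros of $\xi(t)$ in a closed ball form a compact set, so the claim follows.

\textit{Step 2: the trajectories of $a$, projected to $\R^3$, satisfy the inequality in (L1).} Cover a compact piece of trajectory by finitely many charts in which $\xi=d\,b$ as above, with $\nabla d$ the normal carried by the trajectory. The field $b$ is tangent to $N$. So its trajectories that start in $\{d>0\}$ stay there, and they are vortex arcs. They converge to the given piece, together with their lengths, as the starting points converge. The claim follows from (T2).

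\textit{Step 3: a positive flux escapes to infinity.} Take a short arc $I\subset\tN$ transversal to $a$, in the middle of a flow box. A trajectory from $I$ back to $I$ would have to leave the box, so its length would be bounded below. If $I$ is short enough, Step 2 excludes such trajectories. Hence the forward flow is injective on the set of pairs $(x,s)$, $x\in I$, $s\ge0$, for which it is defined. It carries $d\sigma\,ds$ to the area measure, where $\sigma$ is the flux of $a$ across $I$, a positive measure.

Consider a forward trajectory that stays bounded. By Step 2 it has finite length, so it converges to a point $x_*$ at which $\xi=0$ and $\nabla\xi$ has rank at most one. Suppose that its lifetime is finite. If the rank is one, then $x_*\in N$ and the trajectory can be continued. If the rank is zero, then $|a|\le C|x-x_*|$, and $x_*$ cannot be reached in finite time. So every bounded trajectory exists for all $s\ge0$.

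If the trajectories staying in some ball started from a subset of $I$ of positive measure, they would therefore sweep out infinite area. This contradicts Step 1. Thus almost every trajectory from $I$ is unbounded, and crosses every sufficiently distant shell. For large $R_1$ and any $R_2>R_1$ we obtain
\begin{equation}\label{lower}
\sigma(I)(R_2-R_1)\le2\int_{N\cap\{R_1\le|x|\le R_2\}}|\nabla\xi(t)|\,d\Hm^2.
\end{equation}

\textit{Step 4: no flux can reach infinity.} We first note a general bound. Let $v$ be a $C^2$ field on a fixed cube $P$, vanishing on a smooth surface $N'$. Then
\begin{equation}\label{trace}
\int_{N'\cap P}|\nabla v|\,d\Hm^2\le C_P\|v\|_{C^2(P)}.
\end{equation}
Indeed, let $g$ be a scalar function on a segment. By Rolle's theorem, the sum of $|g'|$ over the zeros of $g$ is at most $\sup|g'|+\int|g''|$. Apply this to the components of $v$ on the segments parallel to $e_i$. The area formula then bounds $\int_{N'\cap P}|\partial_iv_j||n_i|\,d\Hm^2$. Since $\partial_iv=n_i\partial_nv$ on $N'$, summation over $i$ and $j$ gives \eqref{trace}.

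By (T1) and (R4), there is a sequence $R_j\to\infty$ such that the solutions $R_ju(R_j^2\,\cdot,R_j\,\cdot)$ converge. Let $S=\{r_1\le|x|\le r_2\}$ be a regular shell for the limit. Since $t/R_j^2\to0$, Lemma \ref{stable} shows that the fields $R_j^2\xi(t,R_j\,\cdot)$ are bounded in $C^2$ on a neighbourhood of $S$, for large $j$. Cover $S$ by finitely many small cubes and apply \eqref{trace}. Scaling back, we find
$$
\int_{N\cap R_jS}|\nabla\xi(t)|\,d\Hm^2\le C/R_j.
$$
By \eqref{lower}, $\sigma(I)(r_2-r_1)R_j\le C/R_j$. This is false for large $j$.
\end{proof}

\subsection{Zeros at the final time}

\begin{proof}[Proof of Proposition \ref{nodal}]
Suppose that $\Hm^2(Z)>0$. By (T3) and Lemma \ref{order}, $Z$ is the union of the sets $Z_m$ of zeros of order exactly $m\ge1$. Near each of its points, $Z_m$ lies in a smooth surface, namely the zero set of a suitable derivative of order $m-1$ of a component of $\xi(0)$. So some $Z_m$ has positive area in some smooth surface. Let $x_0$ be a density point of this subset, and let $n$ be the unit normal there.

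The tensor $\nabla^{m-1}\xi(0)$ vanishes on $Z_m$, so its tangential derivatives vanish at $x_0$. Therefore
$$
\xi(0,x_0+y)=a\,(n\cdot y)^m+O(|y|^{m+1}),\qquad a\ne0.
$$
Since $\Div\xi=0$, we have $a\cdot n=0$.

For $s\le0$ put $\xi_\ep(s,y)=\ep^{-m}\xi(\ep^2s,x_0+\ep y)$. By \eqref{parorder}, the spatial derivatives of $\xi_\ep$ of order at most $m$ are locally bounded, uniformly in $\ep$. Those of higher order tend to zero. By \eqref{vort}, $\partial_s\xi_\ep-\Delta\xi_\ep$ tends to zero locally uniformly, with all its spatial derivatives. So every limit point of $\xi_\ep$ is a polynomial in $y$ of degree at most $m$, solves the heat equation, and equals $a(n\cdot y)^m$ at $s=0$. There is only one such function. In particular, locally in $C^1$,
$$
v_\ep:=\xi_\ep(-\tfrac12,\cdot)\longrightarrow a\,H_m(n\cdot y),
$$
where $H_m(r)=\exp(-\frac12\partial_r^2)r^m$ is the Hermite polynomial.

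The zeros of $H_m$ are real and simple. Let $r_0$ be one of them, and put $y_0=r_0n$ and $a'=H_m'(r_0)a$. For a small fixed $\rho$ and all small $\ep$, we have $|\nabla v_\ep-a'\otimes n|\le\kappa|a'|$ on $B_{2\rho}(y_0)$. Moreover the zero set of $v_\ep\cdot a$ in $B_\rho(y_0)$ is a non-empty surface. On this surface $v_\ep$ equals its component orthogonal to $a$, which tends to zero uniformly. By Lemma \ref{uturn}, $v_\ep$ vanishes on the surface when $\ep$ is small. Its gradient there is non-zero, hence of rank one.

Thus $N(-\ep^2/2)$ is non-empty for every small $\ep$. By (R2), at almost every negative time all points are regular. This contradicts Lemma \ref{empty}, and proves that $\Hm^2(Z)=0$.

The complement of $U$ in $\R^3$ is now a closed $\Hm^2$-null set. Such a set does not disconnect $\R^3$: from any point outside it, almost every ray misses it.
\end{proof}

\section{The closing argument}\label{sclose}

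We return to the original solution $u$, with the sequence $\lambda_n$ and the limit $\ou$ of Proposition \ref{tangent}. Recall that $U=\{x\in G:\oxi(0,x)\ne0\}$ is open and non-empty, and that $0\notin U$.

\begin{proposition}\label{closing}
If $U$ is connected, then $\Omega_M(t)$ contains a closed $\eta$-line of $\xi(t)$ for some $t\in(-1,0)$.
\end{proposition}

The proof compares the points that can be reached from a given point with those from which it can be reached. The boundaries of these two sets carry a bounded amount of vorticity. At most scales, therefore, each set fills almost all of the relevant region or almost none of it.

\subsection{The future and the past of a point}

Fix $t\in(-1,0)$ and $x\in\Omega_M(t)$. Let $I^+$ be the set of final points of the $\eta$-lines in $\Omega_M(t)$ that start at $x$. Let $I^-$ be the set of initial points of those that end at $x$. Both sets are open. If they intersect, there is a closed $\eta$-line through $x$. Recall the function $\psi$ and the constant $K$ from \eqref{K}.

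\begin{lemma}\label{perimeter}
If $W$ is a smooth vector field with $|W|\le\psi|\zeta(t)|$, then
$$
\int_{I^\pm}\Div W\,dx\le4K/\eta.
$$
\end{lemma}

\begin{proof}
The field $X=\psi\zeta+\frac\eta4W$ is smooth, has compact support, and vanishes outside $\Omega_M(t)$. By \eqref{unit}, its non-constant trajectories are $\eta$-lines. So its forward flow maps $I^+$ into itself, and cannot increase the volume of $I^+$. Differentiating that volume gives $\int_{I^+}\Div X\le0$. Hence
$$
\frac\eta4\int_{I^+}\Div W\le\int|\Div(\psi\zeta)|\le K.
$$
For $I^-$ use $X=-\psi\zeta+\frac\eta4W$.
\end{proof}

\subsection{Construction of the loop}

\begin{proof}[Proof of Proposition \ref{closing}]
Write
$$
v=\oxi(0,\cdot),\qquad v_{n,t}(y)=\lambda_n^2\xi(t,\lambda_ny).
$$
We use Lemma \ref{stable} in the following form. Given a compact subset of $G$ and a tolerance, there is $n_0$ such that, for each $n\ge n_0$ and all $t$ close enough to $0$ (depending on $n$), the field $v_{n,t}$ is within that tolerance of $v$ on the compact set.

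\textit{Step 1: choices depending only on the limit.} Fix $y_*\in U$ and let $e=v(y_*)/|v(y_*)|$. Take a closed ball $B\subset U$, with centre $y_*$ and radius $2\rho$, on which $v/|v|$ is within $\eta/4$ of $e$. Let $V^\pm\subset B$ be balls of equal radius centred at $y_*\pm\rho e$. Take them so small that every segment from $V^-$ to $y_*$, or from $y_*$ to $V^+$, has direction within $\eta/4$ of $e$. Set
$$
c_0=\frac12\min_\pm\int_{V^\pm}|v|,\qquad L=\frac{\diam V^\pm}\eta,\qquad c_1=\frac{c_0}{4L}.
$$
Take a regular shell $S=\{r_1\le|y|\le r_2\}$ for $\ou$. Take $\vartheta\in C_c^\infty(B_{r_2})$, with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_{r_1}$, and put $\vartheta_n=\vartheta(\cdot/\lambda_n)$.

Let $S'=\{y\in S:|v(y)|\ge c_2\}$, where $c_2\int|\nabla\vartheta|=c_1/2$. Since $v$ is bounded on $S$, there is $c_3>0$ such that, for every measurable set $\mathcal E$,
\begin{equation}\label{mass}
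\int_{\mathcal E}|\nabla\vartheta||v|\ge c_1\quad\Longrightarrow\quad|\mathcal E\cap S'|\ge c_3.
\end{equation}
The set $S'\cup B$ is a compact subset of the connected open set $U$. So it lies in a bounded connected smooth domain $U'$ whose closure is contained in $U$. Let $c_4=\frac12\inf_{U'}|v|>0$.

Write $\Per(\mathcal E)$ for the perimeter of $\mathcal E$ relative to $U'$. The relative isoperimetric inequality reads
$$
\min\bigl(|U'\cap\mathcal E|,|U'\setminus\mathcal E|\bigr)\le C\Per(\mathcal E).
$$
Hence there is $c_5>0$ such that
\begin{equation}\label{iso}
|\mathcal E\cap U'|\ge c_3,\quad\Per(\mathcal E)\le c_5\quad\Longrightarrow\quad|U'\setminus\mathcal E|<\tfrac12|U'|.
\end{equation}
Fix an integer $J\ge8K/(\eta c_4c_5)$.

\textit{Step 2: choice of the point.} Take $n_0$ large, and then $t<0$ close to $0$. In this way $v_{n,t}$ is as close as we wish to $v$ on $S\cup\overline{U'}$ for all $n_0\le n\le n_0+J$. Since $\lambda_{n+1}/\lambda_n\to0$ and $0\notin\overline{U'}$, the corresponding sets $\lambda_nU'$ are disjoint and lie in $B_{1/2}$. On $\lambda_nU'$ we have
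\begin{equation}\label{big}
|\zeta(t)|=|\xi(t)|\ge c_4\lambda_n^{-2}.
\end{equation}
Put $\mu=\lambda_{n_0+J}$, and let $I^\pm$ be the future and the past of $\mu y_*$ at time $t$. The segments considered in Step 1, scaled by $\mu$, are $\eta$-lines. Hence $\mu V^\pm\subset I^\pm$. For $n_0\le n<n_0+J$ put $\mathcal E_n^\pm=\lambda_n^{-1}I^\pm$.

\textit{Step 3: both sets are present at each scale.} Apply Lemma \ref{flux} with backward lines, with the cut-off $\vartheta_n$, and with $\varphi=\mu^{-1}\mathbf 1_{\mu V^+}$. By \eqref{diam} we have $w\le L$. Moreover $w=0$ outside $I^+$, because a point whose backward vortex line meets $I^+$ belongs to $I^+$. For large $n_0$ we have $\vartheta_n=1$ on $\mu V^+$. Using Proposition \ref{leak}, we get
$$
c_0\le\int\vartheta_n\varphi|\zeta|\le L\int_{I^+}|\Div(\vartheta_n\zeta)|\le CL\lambda_n^{1/6}+L\int_{\mathcal E_n^+}|\nabla\vartheta||v_{n,t}|.
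$$
With $n_0$ and $t$ chosen as in Step 2, this gives $\int_{\mathcal E_n^+}|\nabla\vartheta||v|\ge c_1$. By \eqref{mass}, $|\mathcal E_n^+\cap U'|\ge c_3$. The same argument, with forward lines and $V^-$, gives $|\mathcal E_n^-\cap U'|\ge c_3$.

\textit{Step 4: at some scale they meet.} Let $W_n\in C_c^\infty(U';\R^3)$ satisfy $|W_n|\le1$. By \eqref{big}, Lemma \ref{perimeter} applies to
$$
W(x)=c_4\sum_{n=n_0}^{n_0+J-1}\lambda_n^{-2}W_n(x/\lambda_n).
$$
It gives $c_4\sum_n\int_{\mathcal E_n^\pm}\Div W_n\le4K/\eta$. Taking the supremum over the fields $W_n$, separately for each sign, we obtain
$$
\sum_{n=n_0}^{n_0+J-1}\bigl(\Per(\mathcal E_n^+)+\Per(\mathcal E_n^-)\bigr)\le\frac{8K}{\eta c_4}\le Jc_5.
$$
So for some $n$ both perimeters are at most $c_5$. By Step 3 and \eqref{iso}, each of $\mathcal E_n^+$ and $\mathcal E_n^-$ covers more than half of $U'$. Hence $I^+\cap I^-\ne\emptyset$, and there is a closed $\eta$-line through $\mu y_*$.
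\end{proof}

\end{document}
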